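\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{A Bochner--Schoenberg theorem for metric trees and\\
isotropic covariance functions on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Bochner and Schoenberg describe all isotropic covariance functions in Euclidean space. For branching networks, only sufficient conditions and a few necessary inequalities have been available. We determine all continuous functions of the geodesic distance that are covariance functions on every metric tree with at most $m$ leaves. They are the covariance functions on the line that differ from a completely monotone function by the Fourier transform of a function bounded by $1/(m-1)$ times their own spectral density, and we parametrise these densities explicitly. In particular, validity on the star with $m$ half-lines implies validity on all trees with $m$ leaves. The same classes govern networks with cycles. For any compact metric graph, the Whittle--Mat\'ern precision matrix defines an effective number of leaves, which gives a sparse sufficient condition for validity in the geodesic metric. If the largest degree is $k\ge3$, the short-range limits of isotropic covariance functions, in the geodesic, the resistance or any Whittle--Mat\'ern metric, are exactly the members of the class for $k$ leaves. As examples, we find the exact parameter ranges of the damped cosine and Mat\'ern models for trees with $m$ leaves.
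\end{abstract}

\section{Introduction}\label{sec:intro}

Measurements taken along rivers, roads or dendrites are indexed by a compact metric graph $\Gamma$. The simplest Gaussian models for such data are isotropic, meaning that the covariance between two locations is a function $r$ of their distance. The first question about these models is which functions $r$ can be used. For $\R^n$ it was answered by \citet{schoenberg1938}, building on Bochner's theorem: there is one class of functions for each dimension, the classes decrease with the dimension, and each has an explicit spectral description. \citet{anderes2020} began their study of covariance functions on networks by pointing out that no such result was known there. Branching removes the translation invariance on which the Euclidean theory rests.

The available results come from embeddings. \citet{anderes2020} proved that completely monotone functions of the resistance metric are valid on graphs with Euclidean edges. \citet{BS2026} extended this to all compact metric graphs and to the Whittle--Mat\'ern metrics $d_\kappa$, $\kappa\ge0$, of which $d_0$ is the resistance metric. Completely monotone functions are nonnegative, decreasing and convex, and so they exclude hole effects and compactly supported tapers. For a tree with $m$ leaves, on which $d_0$ equals the geodesic metric $d$, \citet[Theorems~4 and~5]{anderes2020} found further valid functions by embedding the tree in $\R^{\lceil m/2\rceil}$ with the $\ell_1$ norm and applying results of \citet{cambanis1983} and \citet{gneiting1998}. They also derived some necessary inequalities, but a gap remained between the two kinds of condition. Recent work enlarges the supply of models by changing the metric \citep{filosi2026,alegria2026}. Complete descriptions are known for the vertex sets of infinite homogeneous trees \citep[see][]{vergara2019}, where a transitive symmetry group is available, but they do not cover the points on the edges or unequal edge lengths.

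In this work we solve the characterisation problem for metric trees, with the number of leaves in the role of the dimension. Let $m\ge3$. We show that $r(d)$ is a covariance function on every tree with at most $m$ leaves if and only if $r$, apart from a nonnegative constant, has a spectral density $f$ on the line and
\begin{equation}\label{eq:decomp}
r(h)=c(h)+\int_\R e^{-\ii\omega h}b(\omega)\,\dd\omega\quad(h\ge0),
\qquad |b|\le\frac{f}{m-1},
\end{equation}
for some completely monotone $c$ and some complex function $b$. We denote this class by $\Psi_m$, and we give a formula that generates all of its spectral densities. A consequence is that the branching pattern and the edge lengths never impose more than the star with $m$ half-lines does.

The classes $\Psi_m$ also control networks with cycles. For every compact metric graph we define an effective number of leaves $m_\Gamma(\kappa)$ at the length scale $\kappa^{-1}$, using the sparse precision matrix of the Whittle--Mat\'ern field of \citet{BSW2024}. Each member of $\Psi_{m_\Gamma(\kappa)}$ then yields a covariance function on $\Gamma$, which is isotropic in the geodesic metric if its support is short enough. At short range the description becomes exact again. If the largest degree is $k\ge3$, the limits of rescaled isotropic covariance functions form precisely the class $\Psi_k$, and this holds for $d$ and for every $d_\kappa$.

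The proofs have two main parts. On the star we adapt the duality method of \citet{helson_szego1960}, in the sharp form due to \citet{cotlar_sadosky1979} and \citet{arocena1981}. Their setting involves a two-sided bound on a Hankel form. Ours involves only a lower bound, and this produces the completely monotone term in \eqref{eq:decomp}. The step from the star to other networks compares the exponential kernel, for complex values of its parameter, with the Green function obtained by reversing the sign of its vertex terms.

\section{Isotropic covariance functions on metric trees}\label{sec:trees}

\subsection{The characterisation}

Throughout, $\Gamma$ is a connected compact metric graph with vertex set $\mathcal V$, edge set $\mathcal E$, edge lengths $\ell_e$ and geodesic metric $d$. Loops and parallel edges are allowed. The degree $\deg v$ is the number of edge ends at $v$, and a leaf is a vertex of degree one. A subdivision inserts vertices of degree two and does not change the metric space. The \emph{$m$-star} consists of $m$ half-lines joined at their endpoints. By Bernstein's theorem, the completely monotone functions on $[0,\infty)$ are the mixtures $\int e^{-\lambda h}\sigma(\dd\lambda)$ over finite positive measures $\sigma$ on $[0,\infty)$.

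\begin{definition}\label{def:Psi}
For real $m\ge3$, the class $\Psi_m$ consists of the continuous functions $r:[0,\infty)\to\R$ such that $r(|x-y|)$ is positive semidefinite on $\R$ and $r(|x-y|)+(m-1)r(x+y)$ is positive semidefinite on $[0,\infty)$.
\end{definition}

The classes decrease with $m$. For integer $m$, membership means that $r(d)$ is positive semidefinite on the $m$-star; see Appendix~\ref{sec:prelim}. Non-integer values are needed in Section~\ref{sec:graphs}. We write
\[
\eps=\frac1{m-1},\qquad \theta=\arcsin\eps,\qquad
P_\lambda(\omega)=\frac{\lambda}{\pi(\lambda^2+\omega^2)},
\]
so that $P_\lambda$ is the spectral density of $e^{-\lambda h}$. The conjugate function of a bounded odd function $q$ is the even function given almost everywhere by
\[
\tilde q(\omega)=\frac2\pi\,\mathrm{p.v.}\!\int_0^\infty
\left(\frac{\xi}{1+\xi^2}-\frac{\xi}{\xi^2-\omega^2}\right)q(\xi)\,\dd\xi .
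\]
We call a pair $(p,q)$ of real measurable functions on $\R$ \emph{admissible} if $p$ is even, $q$ is odd, and
\begin{equation}\label{eq:admissible}
|q|\le\theta,\qquad \cos\theta\,\cosh p\le\cos q .
\end{equation}
In particular $p$ is bounded. The following is our main result. All proofs are given in the appendix.

\begin{theorem}\label{thm:main}
Let $m\ge3$ be an integer and let $r:[0,\infty)\to\R$ be continuous. The following are equivalent.
\begin{enumerate}
\item[i.] The kernel $r\{d(s,t)\}$ is positive semidefinite on every compact metric tree with at most $m$ leaves.
\item[ii.] The function $r$ belongs to $\Psi_m$.
\item[iii.] There are a constant $r_\infty\ge0$ and an even integrable function $f\ge0$ such that
\begin{equation}\label{eq:spectral}
r(h)=r_\infty+\int_\R e^{-\ii\omega h}f(\omega)\,\dd\omega,\qquad h\ge0,
\end{equation}
and \eqref{eq:decomp} holds for a completely monotone $c$ and a complex measurable $b$.
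\item[iv.] The representation \eqref{eq:spectral} holds with $r_\infty\ge0$ and an integrable function of the form
\begin{equation}\label{eq:param}
f(\omega)=\exp\{p(\omega)+\tilde q(\omega)\}\int_{(0,\infty)}P_\lambda(\omega)\,\tau(\dd\lambda),
\end{equation}
where $(p,q)$ is admissible and $\tau$ is a positive measure.
\end{enumerate}
Statements (ii)--(iv) are equivalent for every real $m\ge3$.
\end{theorem}

In \eqref{eq:param}, the pair $(p,q)$ and the measure $\tau$ can be chosen freely, subject only to \eqref{eq:admissible} and to the integrability of $f$. The integral is a mixture of spectra of exponential covariances. The factor in front of it contains all the freedom gained by bounding the number of leaves, and it reduces to one when $\theta=0$. At the other extreme, setting $m=2$ in \eqref{eq:decomp} permits $b=f$ and hence every spectral density, in agreement with Bochner's theorem. The theorem also shows that a single branching point of half-lines rules out any singular spectrum other than an atom at frequency zero.

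\subsection{Examples}

Part (iii) reduces a proof of validity to exhibiting one function $b$, and part (iv) to exhibiting one pair $(p,q)$. This gives exact parameter ranges.

\begin{corollary}\label{cor:examples}
Let $m\ge3$ and $\beta>0$.
\begin{enumerate}
\item[i.] For $\alpha\ge0$, the damped cosine $e^{-\beta h}\cos(\alpha\beta h)$ belongs to $\Psi_m$ if and only if
$\alpha\le 2(m-1)^{1/2}/(m-2)$.
\item[ii.] For $\nu>0$, the Mat\'ern function $(\beta h)^\nu K_\nu(\beta h)$ belongs to $\Psi_m$ if and only if $\nu\le 1/2+\theta/\pi$.
\item[iii.] Every $r\in\Psi_m$ is within $r(0)/(m-1)$ of a completely monotone function in the uniform norm, and the constant $1/(m-1)$ cannot be reduced. The intersection of all $\Psi_m$ is the class of completely monotone functions.
\end{enumerate}
\end{corollary}

For three leaves the bounds are $\alpha\le2\sqrt2$ and $\nu\le2/3$. Part (ii) shows that the $\ell_1$ criterion of \citet{anderes2020} is not necessary for any $m$. Indeed, the corners of a square in the $\ell_1$ plane force $r(0)-2r(h)+r(2h)\ge0$, which fails for small $h$ when $\nu>1/2$. Since $d_0=d$ on trees, part (iii) is a quantitative converse to the case $\kappa=0$ of \citet[Theorem~3]{BS2026}. Its last assertion is the continuous counterpart of the known result for trees of infinite degree \citep[see][]{vergara2019}.

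\section{General compact metric graphs}\label{sec:graphs}

\subsection{An effective number of leaves}

A large network may have many leaves and many cycles, although few of them lie within the range of the covariance function. We measure this with the precision matrix $Q^\kappa$ of the first-order Whittle--Mat\'ern field at the vertices. For $\kappa>0$ it is the symmetric matrix with
\begin{equation}\label{eq:Q}
x^\T Q^\kappa x=\frac\kappa2\sum_{e=(v,v')\in\mathcal E}
\left\{\tanh\Big(\frac{\kappa\ell_e}2\Big)(x_v+x_{v'})^2
+\coth\Big(\frac{\kappa\ell_e}2\Big)(x_v-x_{v'})^2\right\}.
\end{equation}
Let $H^1(\Gamma)$ be the space of continuous functions with a square integrable weak derivative on each edge. By \citet[Proposition~3]{BS2026},
\begin{equation}\label{eq:energy}
x^\T Q^\kappa x=\min\left\{\int_\Gamma(F'^2+\kappa^2F^2):F\in H^1(\Gamma),\ F|_{\mathcal V}=x\right\}.
\end{equation}
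Let $N$ and $D$ be the diagonal matrices with $N_{vv}=\mathbb I(\deg v=1)$ and $D_{vv}=\max(\deg v-2,0)$.

\begin{definition}\label{def:meff}
For $\kappa>0$, the \emph{effective number of leaves} $m_\Gamma(\kappa)$ is the smallest real $m\ge3$ such that
\begin{equation}\label{eq:LMI}
(m-2)(Q^\kappa+\kappa N)-m\kappa D\succeq0,
\end{equation}
and it is infinite if there is no such $m$.
\end{definition}

Since $N$ and $D$ vanish at vertices of degree two, \eqref{eq:energy} shows that $m_\Gamma(\kappa)$ is invariant under subdivision. Thus \eqref{eq:LMI} concerns one sparse matrix, which does not involve the observation locations.

\begin{proposition}\label{prop:meff}
Let $m\ge3$ and $\kappa>0$.
\begin{enumerate}
\item[i.] If $\Gamma$ is a tree with at most $m$ leaves, then $m_\Gamma(\kappa)\le m$.
\item[ii.] If $(m-2)\sum_e\tanh(\kappa\ell_e/2)\ge m(\deg v-2)$ for every $v\in\mathcal V$, where the sum is over the edge ends at $v$, then $m_\Gamma(\kappa)\le m$.
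\item[iii.] If the largest degree of $\Gamma$ is $k\ge3$, then $m_\Gamma(\kappa)\ge k$, and $m_\Gamma(\kappa)\to k$ as $\kappa\to\infty$.
\end{enumerate}
\end{proposition}

For example, if all degrees are at most three and all edges are longer than $3/\kappa$, then $m_\Gamma(\kappa)\le3.2$, whatever the size of the network.

By a \emph{walk} from $s$ to $t$ we mean a unit-speed curve $\gamma$ in $\Gamma$ that never turns back, although it may revisit points. Its length is denoted by $|\gamma|$, and the walk of length zero is included when $s=t$.

\begin{theorem}\label{thm:graphs}
Let $\kappa>0$, suppose that $m=m_\Gamma(\kappa)$ is finite, and let $r\in\Psi_m$. Then the sum over walks
\begin{equation}\label{eq:walks}
\rho(s,t)=\sum_{\gamma:s\to t}e^{-\kappa|\gamma|}\,r(|\gamma|),\qquad s,t\in\Gamma,
\end{equation}
converges absolutely and is positive semidefinite. In particular, $e^{-\kappa d(s,t)}r\{d(s,t)\}$ is positive semidefinite if $\Gamma$ is a tree, or if $r(h)=0$ whenever $h$ is at least half the length of the shortest cycle.
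\end{theorem}

The second case gives covariance tapers in the geodesic metric on networks with cycles, for which only shortest paths between nearby locations have to be computed. The first case, combined with Proposition~\ref{prop:meff}\,(i) and the limit $\kappa\downarrow0$, is how we pass from the star to all trees in Theorem~\ref{thm:main}.

\subsection{Short-range covariance functions}

For $\kappa>0$, the Whittle--Mat\'ern metric $d_\kappa$ is the variogram of the centred Gaussian field whose Cameron--Martin space is $H^1(\Gamma)$ with the squared norm $\int_\Gamma(F'^2+\kappa^2F^2)$, and $d_0$ is its limit as $\kappa\downarrow0$. These are metrics, and $d_0$ extends the resistance metric \citep[Theorems~1 and~2]{BS2026}. The next theorem shows that the largest degree alone decides which shapes an isotropic covariance function can have at short range.

\begin{theorem}\label{thm:short}
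Let $\Gamma$ have largest degree $k\ge3$, let $d_*$ be either $d$ or $d_\kappa$ for some $\kappa\ge0$, and let $r:[0,\infty)\to\R$ be continuous.
\begin{enumerate}
\item[i.] We have $r\in\Psi_k$ if and only if there are continuous functions $r_\beta$, $\beta>0$, such that $r_\beta(\beta d_*)$ is positive semidefinite on $\Gamma$ and $r_\beta\to r$ locally uniformly as $\beta\to\infty$.
\item[ii.] If $r\notin\Psi_k$, then for all sufficiently large $\beta$ the kernel $r(\beta d_*)$ is not positive semidefinite on $\Gamma$.
\item[iii.] Suppose that $r(h)-\eta e^{-h}$ belongs to $\Psi_k$ for some $\eta>0$, that $r\in C^3[0,\infty)$, and that $r$ and its first three derivatives decay exponentially. If $d_*=d$, suppose also that $r$ has compact support. Then $r(\beta d_*)$ is strictly positive definite on $\Gamma$ for all sufficiently large $\beta$.
\end{enumerate}
\end{theorem}

The first hypothesis in (iii) holds if $r\in\Psi_m$ for some real $m>k$ and $(1+\omega^2)f(\omega)$ is bounded away from zero. To see this, replace $f$ and $b$ in \eqref{eq:decomp} by $f-\eta P_1$ and $b-\eta P_1$ with $\eta$ small. The damped cosine has such a spectral density, by \eqref{eq:inner} below. Hence, on every network with largest degree $k\ge3$ and for every $\kappa\ge0$, the hole effect model
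\[
\exp\{-\beta d_\kappa(s,t)\}\cos\{\alpha\beta d_\kappa(s,t)\}
\]
is valid for all large $\beta$ if $0\le\alpha<2(k-1)^{1/2}/(k-2)$, and invalid for all large $\beta$ if $\alpha$ exceeds this bound. For a street network whose largest junctions are four-way crossings, the bound is $\sqrt3$.

\section{Discussion}

Our results are exact in two settings: for the family of all trees with a given number of leaves, and for each single network in the short-range limit. For one fixed network at a fixed range, Theorem~\ref{thm:graphs} gives only a sufficient condition. The full class then depends on the edge lengths, and we have not determined it. The threshold for $\beta$ in Theorem~\ref{thm:short}\,(iii) has not been made explicit.

The $\ell_1$ embedding is also used to construct space-time models on trees \citep{tang2020}. It is natural to ask whether the star remains the worst tree for space-time and multivariate covariances. The factorisation in our proof is scalar, so this would need a further argument.

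\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

\emph{The star.} For a real, finitely supported measure $g$ on $[0,\infty)$, let $T(g)$ and $H(g)$ be the quadratic forms of the kernels $r(|x-y|)$ and $r(x+y)$. Place measures $g_1,\ldots,g_m$, with average $\bar g$, on the half-lines of the $m$-star. The quadratic form of $r(d)$ is then
\[
\sum_j(T-H)(g_j)+m^2H(\bar g)=\sum_j(T-H)(g_j-\bar g)+m\{T(\bar g)+(m-1)H(\bar g)\}.
\]
The star contains a line. If $r(|x-y|)$ is positive semidefinite on $\R$, testing it with odd measures gives $T-H\ge0$. Hence, for integer $m\ge3$, $r\in\Psi_m$ if and only if $r(d)$ is positive semidefinite on the $m$-star. In particular $\Psi_m$ is then closed under sums, products and rescaling of the argument.

\medskip\noindent
\emph{Hardy spaces.} The map $\zeta=(1-z)/(1+z)$ identifies the half-plane $\re z>0$ with the unit disc. It takes $[0,\infty]$ to $[-1,1]$, and it takes the measure $P_1(\omega)\dd\omega$ on the line $z=\ii\omega$ to the uniform distribution on the circle. We write $H^2$ and $H^\infty$ for the Hardy spaces of the disc under this identification, and refer to \citet{garnett2007} for their standard properties. Every $F\in H^2$ satisfies Poisson's formula
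\begin{equation}\label{eq:poisson}
\int_\R F(\ii\omega)P_\lambda(\omega)\,\dd\omega=F(\lambda),\qquad\lambda>0.
\end{equation}
Since $\zeta=-1+2/(1+z)$, every real polynomial in $\zeta$ is the Laplace transform of a finite real measure on $[0,\infty)$. In integrals over $\omega$, analytic functions are always evaluated at $z=\ii\omega$.

Note that $\theta\le\pi/6$, because $m\ge3$. For odd $q$ with $|q|\le\theta$, put
\[
E(z)=\exp\left\{\frac2\pi\int_0^\infty\left(\frac{\xi}{1+\xi^2}-\frac{\xi}{z^2+\xi^2}\right)q(\xi)\,\dd\xi\right\},\qquad \re z>0.
\]
The imaginary part of $\log E$ is the Poisson integral of $q$. Hence $|\arg E|\le\theta$, $\log E\in H^2$, and $E(\ii\omega)=e^{\tilde q(\omega)+\ii q(\omega)}$ almost everywhere. Moreover $|E|^2\le2\re E^2$ and $E(1)=1$, so $E\in H^2$ and the first of the following bounds holds:
\begin{equation}\label{eq:E}
\int_\R e^{2\tilde q}P_1\,\dd\omega\le2,\qquad
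|\log E(\lambda)|\le\frac{2\theta}{\pi}|\log\lambda|\quad(\lambda>0).
\end{equation}
For the second, note that at $z=\lambda$ the bracket in the definition of $E$ has constant sign and integral $\log\lambda$. Finally, expanding the square shows that, for real numbers $p$ and $q$ with $|q|\le\pi$,
\begin{equation}\label{eq:disc}
|1-e^{-p+\ii q}\cos\theta|\le\eps\quad\text{if and only if \eqref{eq:admissible} holds.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Suppose that Theorem~\ref{thm:main}\,(iii) holds. Then $b$ can be chosen with $b(-\omega)=\overline{b(\omega)}$, and there is a finite positive measure $\sigma$ on $(0,\infty)$ such that
\begin{equation}\label{eq:transfer}
\int_\R F\,(f-b)\,\dd\omega=\int_{(0,\infty)}F(\lambda)\,\sigma(\dd\lambda),\qquad F\in H^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Taking real parts in \eqref{eq:decomp} replaces $b(\omega)$ by $\{b(\omega)+\overline{b(-\omega)}\}/2$. By the Riemann--Lebesgue lemma $c(h)\to r_\infty$ as $h\to\infty$, so $c(h)=r_\infty+\int_{(0,\infty)}e^{-\lambda h}\sigma(\dd\lambda)$. The integrable function $f-b-\int P_\lambda\,\sigma(\dd\lambda)$ therefore annihilates $e^{-\ii\omega h}$ for every $h\ge0$. By Fubini's theorem it annihilates all polynomials in $\zeta$. The Fej\'er means of $F\in H^\infty$ are such polynomials, and they converge to $F$ boundedly and almost everywhere on the circle. So $F$ is annihilated as well, and \eqref{eq:poisson} gives \eqref{eq:transfer}.
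\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove that (ii)--(iv) are equivalent for real $m\ge3$. For integer $m$, (i) implies (ii), since every finite subset of the $m$-star lies in a compact subtree with at most $m$ leaves. The implication from (ii) to (i) is completed in Appendix~\ref{sec:proof_graphs}.

\medskip\noindent
(iii)$\Rightarrow$(ii). Let $G$ be the Laplace transform of $g$. The kernel $c(x+y)$ is positive semidefinite, so
$H(g)\ge\re\int G^2b\,\dd\omega\ge-\eps\int|G|^2f\,\dd\omega\ge-\eps T(g)$.

\medskip\noindent
(ii)$\Rightarrow$(iii). By Bochner's theorem, $r(h)=\int e^{-\ii\omega h}\mu(\dd\omega)$ for a finite symmetric positive measure $\mu$. The second kernel in Definition~\ref{def:Psi} is bounded and continuous, so its quadratic form is nonnegative on all finite real measures. Hence
\begin{equation}\label{eq:squares}
\int(\eps|G|^2+G^2)\,\dd\mu\ge0
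\end{equation}
for every real polynomial $G$ in $\zeta$. The integral is real because $\mu$ is symmetric. By uniform approximation, \eqref{eq:squares} holds whenever $G$ is analytic near the closed disc and real on $[-1,1]$.

Let $\mathcal C$ be the cone of real polynomials in $\zeta$ that are nonnegative on $[-1,1]$. We claim that
\begin{equation}\label{eq:cone}
\int(\eps|F|+F)\,\dd\mu\ge0,\qquad F\in\mathcal C.
\end{equation}
After adding a small positive constant and slightly contracting the variable $\zeta$, we may assume that $F>0$ on $[-1,1]$ and that $F$ has no zeros on the circle. Its zeros in the disc then form conjugate pairs. Let $J$ be the finite Blaschke product over those in the upper half-disc, and let $J^\sharp(\zeta)=\overline{J(\bar\zeta)}$. The function $F/(JJ^\sharp)$ is analytic and zero-free near the closed disc and positive on $[-1,1]$. It therefore has an analytic square root $O$ that is real on $[-1,1]$. The functions
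\[
G_1=O\,(J+J^\sharp)/2,\qquad G_2=O\,(J-J^\sharp)/(2\ii)
\]
are real on $[-1,1]$ and satisfy $G_1^2+G_2^2=F$. On the circle, $|G_1|^2+|G_2|^2=|O|^2=|F|$. Adding \eqref{eq:squares} for $G_1$ and $G_2$ proves \eqref{eq:cone}.

Regard the complex space $L^1(\mu)$ as a real vector space, and put
\[
n(G)=\inf_{F\in\mathcal C}\int(\eps|G+F|+F)\,\dd\mu .
\]
By \eqref{eq:cone}, $|n(G)|\le\eps\int|G|\,\dd\mu$, and $n$ is sublinear because $\mathcal C$ is a convex cone. The Hahn--Banach theorem gives a real linear functional below $n$. It has the form $G\mapsto-\re\int Ga\,\dd\mu$ with $|a|\le\eps$. As $n(-F)\le\int F\,\dd\mu$ for $F\in\mathcal C$, we obtain $\re\int F(1-a)\,\dd\mu\ge0$ on $\mathcal C$. Replace $a(\omega)$ by $\{a(\omega)+\overline{a(-\omega)}\}/2$. For real polynomials $F$, this makes the integral real and does not change its real part. The Riesz representation theorem on $[-1,1]$ now gives a finite positive measure $\sigma$ on $0\le\lambda\le\infty$ such that, for all polynomials $F$ in $\zeta$,
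\begin{equation}\label{eq:HB}
\int F\,(1-a)\,\dd\mu=\int_{[0,\infty]}F|_{z=\lambda}\,\sigma(\dd\lambda).
\end{equation}

By \eqref{eq:poisson} and \eqref{eq:HB}, the complex measure
\[
(1-a)\mu-\sigma(\{0\})\delta_0-\sigma(\{\infty\})\delta_\infty
-\Big\{\int_{(0,\infty)}P_\lambda(\omega)\,\sigma(\dd\lambda)\Big\}\dd\omega,
\]
viewed on the circle, annihilates all polynomials in $\zeta$. By the theorem of F.~and M.~Riesz, such a measure is absolutely continuous. Since $|1-a|\ge1/2$ and $\mu$ has no mass at infinity, it follows that $\sigma(\{\infty\})=0$ and $\mu=r_\infty\delta_0+f\,\dd\omega$, where $\{1-a(0)\}r_\infty=\sigma(\{0\})$. For $h\ge0$, the function $e^{-zh}$ is a bounded pointwise limit of polynomials in $\zeta$ on $\re z\ge0$, so \eqref{eq:HB} holds for it. This is \eqref{eq:decomp} with $b=af$ and $c(h)=r_\infty+\int_{(0,\infty)}e^{-\lambda h}\sigma(\dd\lambda)$.

\medskip\noindent
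(iv)$\Rightarrow$(iii). Let $S=\int P_\lambda\,\tau(\dd\lambda)$ and $b=f-ES\cos\theta=f\,(1-e^{-p+\ii q}\cos\theta)$. Then $|b|\le\eps f$ by \eqref{eq:disc}. The function $|E|S=e^{-p}f$ is integrable, so Fubini's theorem and \eqref{eq:poisson} give
\begin{equation}\label{eq:ES}
\int_\R e^{-\ii\omega h}ES\,\dd\omega=\int e^{-\lambda h}E(\lambda)\,\tau(\dd\lambda),\qquad h\ge0.
\end{equation}
The right-hand side is completely monotone because $E(\lambda)>0$. This proves \eqref{eq:decomp}.

\medskip\noindent
(iii)$\Rightarrow$(iv). Take $b$ and $\sigma$ from Lemma~\ref{lem:transfer}, and interpret $b/f$ as zero where $f=0$. By \eqref{eq:disc}, the equation $1-b/f=e^{-p+\ii q}\cos\theta$ defines an admissible pair. Put
\[
S=fe^{-p-\tilde q},\qquad \tau(\dd\lambda)=\frac{\sigma(\dd\lambda)}{E(\lambda)\cos\theta},\qquad S_0=\int P_\lambda\,\tau(\dd\lambda).
\]
The functions $S$ and $S_0$ are even and nonnegative, and we must show that they agree. Since $f-b=ES\cos\theta$, applying \eqref{eq:transfer} to $F/(E+\eta)$ gives
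\begin{equation}\label{eq:eta}
\int_\R F\frac{E}{E+\eta}\,S\,\dd\omega=\int F\frac{E}{E+\eta}\,\dd\tau,\qquad F\in H^\infty,\quad\eta>0.
\end{equation}
Here $E/(E+\eta)$ has modulus at most one and argument at most $\pi/6$ in absolute value. The same is true of $W(z)=(1+z+1/z)^{-1/3}$. By \eqref{eq:E}, $W(\lambda)\le E(\lambda)$ for $\lambda>0$, so $\int W\,\dd\tau<\infty$. For $F=W$, the modulus of the left integrand in \eqref{eq:eta} is at most twice its real part. Fatou's lemma therefore gives $\int|W|S\,\dd\omega\le2\int W\,\dd\tau$. The same bound holds for $S_0$, by \eqref{eq:poisson} and $|W|\le2\re W$.

For $x>0$, the function $F_x(z)=z/\{(z+x)(z+1)\}$ is bounded in modulus by a multiple of $|W|$. Letting $\eta\downarrow0$ in \eqref{eq:eta}, dominated convergence gives $\int F_xS\,\dd\omega=\int F_x\,\dd\tau=\int F_xS_0\,\dd\omega$. Taking real parts,
\[
\int_0^\infty\frac1{x^2+\omega^2}\,\frac{\omega^2\{S(\omega)-S_0(\omega)\}}{1+\omega^2}\,\dd\omega=0,\qquad x>0.
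\]
Uniqueness of the Stieltjes transform, in the variable $\omega^2$, yields $S=S_0$ almost everywhere.\hfill$\square$

\subsection{Sums over walks and proof of Proposition~\ref{prop:meff}}

Choose a subdivision without loops or parallel edges. For $\re z>0$, define $Q^z$ by \eqref{eq:Q} with $z$ in place of $\kappa$, and put
\[
A_z=\tfrac12(z^{-1}Q^z+N),\qquad L_z=A_z-\tfrac12D,\qquad
K_z(v,v')=\sum_{\gamma:v\to v'}e^{-z|\gamma|},
\]
the last whenever the series converges absolutely. Both $\tanh$ and $\coth$ have positive real part in the right half-plane, so
\begin{equation}\label{eq:accretive}
\re(\xi^*A_z\xi)>0,\qquad 0\ne\xi\in\mathbb C^{\mathcal V}.
\end{equation}
With $w_e=e^{-z\ell_e}$, the matrix $L_z$ has diagonal entries $1+\sum_{e\ni v}w_e^2/(1-w_e^2)$ and the off-diagonal entry $-w_e/(1-w_e^2)$ for each edge $e$. Condition \eqref{eq:LMI} is equivalent to each of
\begin{equation}\label{eq:LMI2}
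D\preceq(m-2)L_\kappa,\qquad L_\kappa\succeq(2/m)A_\kappa .
\end{equation}
The matrix $L_z$ is known as the Bethe Hessian, and its relation to non-backtracking walks is due to earlier work \citep{watanabe2009,saade2017}. We include a proof of the form that we need.

\begin{lemma}\label{lem:walks}
Let $\kappa>0$, and suppose that $\Gamma$ is a tree or that $L_\kappa\succ0$. Then $K_z$ converges absolutely and equals $L_z^{-1}$ for $\re z\ge\kappa$, and $L_z\succ0$ for real $z\ge\kappa$.
\end{lemma}

\begin{proof}
On a tree each series has one term. Suppose instead that $L_\kappa\succ0$. A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse, so $x=L_\kappa^{-1}\mathbf 1$ has positive entries. For neighbours $v,v'$ joined by $e$, and with $z=\kappa$, put
\begin{equation}\label{eq:messages}
x_{vv'}=w_e(x_{v'}-w_ex_v)/(1-w_e^2).
\end{equation}
Then $x_v=1+\sum_{v'}x_{vv'}$, and
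\[
x_{vv'}=w_e(x_{v'}-x_{v'v})=w_e\Big(1+\sum_{v''\ne v}x_{v'v''}\Big).
\]
If $x_{vv'}<0$, then $x_{v'}<x_v$ and some $x_{v'v''}$ is negative. Repeating this would give an infinite strictly decreasing sequence of entries of $x$, which is impossible. So all $x_{vv'}$ are nonnegative, and iterating the last display gives $\sum_{t\in\mathcal V}K_\kappa(v,t)\le x_v$. This proves absolute convergence for $\re z\ge\kappa$.

Now fix such a $z$ and a vertex $t$. Redefine $x_v=K_z(v,t)$, and let $x_{vv'}$ be the part of this sum over walks whose first step is to $v'$. Then $x_{vv'}=w_e(x_{v'}-x_{v'v})$. This equation and the one with $v$ and $v'$ interchanged give \eqref{eq:messages}. Substituting into $x_v=\mathbb I(v=t)+\sum_{v'}x_{vv'}$ shows that $L_zK_z=I$. For real $z\ge\kappa$, the symmetric matrix $L_z$ is thus invertible. It is continuous in $z$ and tends to $I$ as $z\to\infty$, so it is positive definite.
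\end{proof}

If \eqref{eq:LMI} holds, then $L_\kappa\succ0$ by \eqref{eq:LMI2} and \eqref{eq:accretive}, so the lemma applies. The first inequality in \eqref{eq:LMI2} then gives $\|D^{1/2}K_\kappa D^{1/2}\|\le m-2$ in the operator norm. Since $|K_z|\le K_\kappa$ entrywise,
\begin{equation}\label{eq:norm}
\|D^{1/2}K_zD^{1/2}\|\le m-2,\qquad\re z\ge\kappa .
\end{equation}

We can now prove Proposition~\ref{prop:meff}. On a tree, $K_\kappa$ is positive definite with unit diagonal, so $\|D^{1/2}K_\kappa D^{1/2}\|\le\operatorname{tr}D$. Since $\sum_v(\deg v-2)=-2$, this trace is the number of leaves minus two. Hence $D\preceq(m-2)L_\kappa$, which proves (i). For (ii), use \eqref{eq:Q} on the given representation. As $\coth\ge\tanh$, the matrix $Q^\kappa/\kappa$ dominates the diagonal matrix with entries $\sum_e\tanh(\kappa\ell_e/2)$, and \eqref{eq:LMI} follows. The lower bound in (iii) follows from \eqref{eq:norm} and $K_\kappa(v,v)\ge1$. For $m>k$ we have $(m-2)\deg v>m(\deg v-2)$ at every vertex, so (ii) applies for large $\kappa$. This gives the limit.\hfill$\square$

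\subsection{Proof of Theorem~\ref{thm:graphs}}\label{sec:proof_graphs}

The next lemma is the step that carries positivity from the star to other networks.

\begin{lemma}\label{lem:key}
Suppose that \eqref{eq:LMI} holds. Let $g\in\R^{\mathcal V}$ and $\Phi(z)=g^\T K_{\kappa+z}\,g$. Then there is a function $B\in H^\infty$, continuous on $\re z\ge0$ and nonnegative on $(0,\infty)$, such that
\begin{equation}\label{eq:key}
\re\{\Phi(z)-B(z)\}\ge\eps|B(z)|,\qquad\re z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_{\kappa+z}$ and $K=K_{\kappa+z}=(A-D/2)^{-1}$. By \eqref{eq:accretive}, the matrix $M=(A+D/2)^{-1}$ exists. Put
\[
x=Kg,\qquad y=Mg,\qquad \Xi=g^\T y,\qquad B=\frac{\Phi-\Xi}{1-\eps^2},
\]
and write $\|\xi\|_D^2=\xi^*D\xi$. The function $B$ is analytic for $\re z>0$ and continuous for $\re z\ge0$. For real $z$ we have $0\prec A-D/2\preceq A+D/2$, so $K\succeq M$ and $B\ge0$.

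The resolvent identity $K-M=KDM$ gives $D^{1/2}x=(I+D^{1/2}KD^{1/2})D^{1/2}y$. By \eqref{eq:norm},
\begin{equation}\label{eq:xy}
\eps\|x\|_D\le\|y\|_D .
\end{equation}
For $a\in\mathbb C$ we have $A(y+ax)=(1+a)g-D(y-ax)/2$. Since $g$ is real, \eqref{eq:accretive} with $\xi=y+ax$ gives
\begin{equation}\label{eq:identity}
\re\{(1+\bar a)(\Xi+a\Phi)\}\ge\tfrac12\big(\|y\|_D^2-|a|^2\|x\|_D^2\big).
\end{equation}
For $|a|\le\eps$, the right-hand side is nonnegative by \eqref{eq:xy}. Dividing by $|1+a|^2$,
\[
0\le\re\frac{\Xi+a\Phi}{1+a}=\re\Big(\Phi-\frac{1-\eps^2}{1+a}\,B\Big).
\]
The map $a\mapsto(1-\eps^2)/(1+a)$ takes the disc $|a|\le\eps$ onto the closed disc with centre $1$ and radius $\eps$. This proves \eqref{eq:key}.

It remains to show that $B$ is bounded. Both $\Phi$ and $x$ are bounded, because $|K|\le K_\kappa$ entrywise. Also $\Phi-\Xi=x^\T Dy$. Taking $a=0$ in \eqref{eq:identity} gives $\|y\|_D^2\le2|\Phi|+2\|x\|_D\|y\|_D$. Hence $\|y\|_D$ is bounded, and so is $B$.
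\end{proof}

To prove the theorem, take finitely many locations and a subdivision without loops or parallel edges in which they are vertices. Since $|r|\le r(0)$, the series \eqref{eq:walks} converges absolutely by Lemma~\ref{lem:walks}. We have already shown that $r\in\Psi_m$ satisfies Theorem~\ref{thm:main}\,(iii). For $g\in\R^{\mathcal V}$, equation \eqref{eq:spectral}, Fubini's theorem and Lemma~\ref{lem:transfer} give
\begin{align*}
\sum_{v,v'}g_vg_{v'}\rho(v,v')
&=r_\infty\Phi(0)+\int_\R\Phi f\,\dd\omega\\
&=r_\infty\Phi(0)+\int_\R\re\{(\Phi-B)f+Bb\}\,\dd\omega+\int_{(0,\infty)}B\,\dd\sigma .
\end{align*}
The first term is nonnegative because $K_\kappa\succ0$, the second by \eqref{eq:key} and $|b|\le\eps f$, and the third because $B\ge0$ on $(0,\infty)$. Thus $\rho$ is positive semidefinite.

A shortest path is a walk, and on a tree it is the only one. In general, two distinct walks with the same endpoints together contain a cycle, so at most one of them is shorter than half the shortest cycle. In both special cases we therefore have $\rho=e^{-\kappa d}r(d)$, which completes the proof of Theorem~\ref{thm:graphs}.

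Finally, let $\Gamma$ be a tree with at most $m$ leaves and let $r\in\Psi_m$. By Proposition~\ref{prop:meff}\,(i), $r\in\Psi_{m_\Gamma(\kappa)}$ for every $\kappa>0$, so $e^{-\kappa d}r(d)$ is positive semidefinite. Letting $\kappa\downarrow0$ proves the remaining implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:examples}}

Let $J\in H^\infty$ be real on $(0,\infty)$ with $|J(\ii\omega)|=1$, let $0\le a<1$ and $\lambda>0$, and put
\begin{equation}\label{eq:inner}
f=\frac{1-a^2}{|1+aJ|^2}\,P_\lambda=\sum_{n\in\mathbb Z}(-a)^{|n|}J^nP_\lambda,\qquad b=-a\bar Jf .
\end{equation}
Then $f-b=(1-a^2)P_\lambda/(1+aJ)$. By \eqref{eq:poisson}, its Fourier transform at $h\ge0$ is a positive multiple of $e^{-\lambda h}$. So $f$ is the spectral density of a member of $\Psi_m$ whenever $a\le\eps$.

\medskip\noindent
(i) The classes are invariant under rescaling, so we may take $r(h)=e^{-h\cos\phi}\cos(h\sin\phi)$, where $\phi=\arctan\alpha$. Its spectral density is $\pi^{-1}(1+\omega^2)\cos\phi\,/\,|1-\omega^2+2\ii\omega\cos\phi|^2$. With $a=\tan^2(\phi/2)$ we have
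\[
(1+z)^2(1+a\zeta^2)=(1+a)(1+2z\cos\phi+z^2),
\]
so this density is \eqref{eq:inner} with $J=\zeta^2$ and $\lambda=1$. Hence $a\le\eps$ is sufficient. It is also necessary, because for $G=\zeta$ the left-hand side of \eqref{eq:squares} equals $\eps-a$. Finally, $a\le\eps$ is equivalent to $\alpha\le2\eps^{1/2}/(1-\eps)$, which is the stated bound.

\medskip\noindent
(ii) Take $\beta=1$, so that $f$ is proportional to $(1+\omega^2)^{-\nu-1/2}$. For $\nu\le1/2$ the Mat\'ern function is completely monotone \citep[Table~1]{anderes2020}. For $1/2<\nu\le1/2+\theta/\pi$, take $p=0$ and $q(\omega)=(1-2\nu)\arctan\omega$. This pair is admissible and $E(z)=\{(1+z)/2\}^{1-2\nu}$, so \eqref{eq:param} holds with $\tau$ a point mass at $1$. Conversely, suppose that \eqref{eq:param} holds. The integral there is at least a positive multiple of $(1+\omega^2)^{-1}$, so $(1/2-\nu)\log(1+\omega^2)\ge\tilde q(\omega)-C$ for a constant $C$. Integrating against $P_\lambda$ and using \eqref{eq:E},
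\[
(1-2\nu)\log(1+\lambda)\ge\log E(\lambda)-C\ge-\frac{2\theta}\pi\log\lambda-C,\qquad\lambda\ge1.
\]
Letting $\lambda\to\infty$ gives $\nu\le1/2+\theta/\pi$.

\medskip\noindent
(iii) By \eqref{eq:decomp}, $|r-c|\le\eps\int f\,\dd\omega\le\eps r(0)$. Taking $J=e^{-z}$ and $a=\eps$ in \eqref{eq:inner} shows that $\sum_{n\in\mathbb Z}(-\eps)^{|n|}e^{-\lambda|h-n|}$ belongs to $\Psi_m$. As $\lambda\to\infty$, its values at $h=0$ and $h=1$ tend to $1$ and $-\eps$. Completely monotone functions are nonnegative, so the constant is optimal. They belong to every $\Psi_m$, by \eqref{eq:decomp} with $b=0$, and they are closed under uniform limits. This proves the last assertion.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:short}}

Subdivide $\Gamma$ so that every edge is shorter than a quarter of every cycle. The union $U_v$ of the edges at a vertex $v$ is then a star with at most $k$ leaves, and its path metric is the restriction of $d$. Edges are closed intervals, and we call two edges \emph{neighbours} if they are equal or share a vertex. Positive constants $C$ and $c_0$ may change from line to line, and they do not depend on $\beta\ge1$.

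\medskip\noindent
\emph{Local form of the metric.} Put $R=d_*-d$. We claim that $R$ is $C^2$ on $e\times e'$ for neighbouring edges, and that its partial derivatives of order $l$ satisfy
\begin{equation}\label{eq:R}
|\partial^lR|\le Cd^{\,2-l},\qquad l=0,1,2.
\end{equation}
Only $d_*=d_\kappa$ needs an argument. In the energy inner product, $H^1(\Gamma)$ is the orthogonal sum of the spaces $H^1_0(e)$ and the finite-dimensional space of functions with $F''=\kappa^2F$ on every edge; for $\kappa=0$ we work modulo constants. Hence $d_\kappa(s,t)=G(s,s)+G(t,t)-2G(s,t)$, where $G$ is the sum of a kernel that is smooth on every rectangle $e\times e'$ and the Dirichlet Green functions
\[
\frac{\cosh\{\kappa(\ell_e-|s-t|)\}-\cosh\{\kappa(\ell_e-s-t)\}}{2\kappa\sinh(\kappa\ell_e)},\qquad s,t\in e,
\]
extended by zero. For $\kappa=0$ such expressions are read as limits. So $d_\kappa$ is smooth on $e\times e'$ whenever $e\ne e'$. On $e\times e$, it is the sum of $\kappa^{-1}\sinh(\kappa|s-t|)$ and a smooth symmetric function that vanishes on the diagonal. The gradient of such a function also vanishes on the diagonal, which gives \eqref{eq:R} for $e=e'$. For distinct neighbours, measure $s$ and $t$ from the common vertex, so that $d=s+t$. Then $R$ is smooth, and the previous case gives $R(s,0)=O(s^2)$ and $R(0,t)=O(t^2)$. This proves \eqref{eq:R}. By \eqref{eq:R} and compactness, we also have $d_*\ge c_0d$ on $\Gamma\times\Gamma$.

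\medskip\noindent
\emph{Part (ii) and the `if' direction of (i).} Take finitely many points on the $k$-star, shrink the configuration by the factor $\beta^{-1}$, and place it at a vertex of degree $k$. By \eqref{eq:R}, the distances $\beta d_*$ between these locations converge to the original distances on the star. The matrices of $r_\beta(\beta d_*)$, or of $r(\beta d_*)$, therefore converge to the matrix of $r(d)$ on the star. Both statements follow.

\medskip\noindent
\emph{Part (iii).} We use a quadratic partition of unity, as in the localisation formula for Schr\"odinger operators \citep{cycon1987}. On an edge $e=[0,\ell_e]$ from $v$ to $v'$, put $\chi_v(x)=\cos\{\pi x/(2\ell_e)\}$ and $\chi_{v'}(x)=\sin\{\pi x/(2\ell_e)\}$, and let $\chi_v=0$ outside $U_v$. Then $\sum_v\chi_v^2=1$. Write
\[
X(s,t)=\sum_v\chi_v(s)\chi_v(t),\qquad r(\beta d_*)=X\,r(\beta d)+\Omega .
\]
Equip $H^1(\Gamma)$ with the norm $\|F\|_\beta^2=\int_\Gamma(\beta F^2+\beta^{-1}F'^2)$. Let $g\ne0$ be a real, finitely supported measure, write $g(F)=\int F\,\dd g$, and let $\varphi\ne0$ be its representer, so that $g(F)=\langle F,\varphi\rangle_\beta$. We show that, for large $\beta$,
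\begin{equation}\label{eq:two}
\iint X\,r(\beta d)\,\dd g\,\dd g\ge\frac\eta2\|\varphi\|_\beta^2,\qquad
\Big|\iint\Omega\,\dd g\,\dd g\Big|\le\frac C\beta\|\varphi\|_\beta^2,
\end{equation}
uniformly in $g$. These two bounds prove (iii).

For the first bound, put $g_v=\chi_vg$ and $I_v=\iint e^{-\beta d}\,\dd g_v\,\dd g_v$. Since $r(h)-\eta e^{-h}$ is valid on the $k$-star, the left-hand side is at least $\eta\sum_vI_v$. Subdivide the tree $U_v$ at the support of $g_v$, and let $x$ be the vector of vertex values of $F=\chi_v\varphi$. This function vanishes at every leaf of $U_v$ other than $v$, and so $F(v)^2\le\int2|FF'|\le\|F\|_\beta^2$. By \eqref{eq:energy}, the matrix $L_\beta$ of this tree satisfies
\[
x^\T L_\beta x\le\tfrac12\{\|F\|_\beta^2+F(v)^2\}\le\|F\|_\beta^2 .
\]
By Lemma~\ref{lem:walks}, $I_v=g_v^\T L_\beta^{-1}g_v$, so the Cauchy--Schwarz inequality gives $g_v(\chi_v\varphi)^2\le I_v\|\chi_v\varphi\|_\beta^2$. Also, for large $\beta$,
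\[
\sum_v\|\chi_v\varphi\|_\beta^2=\|\varphi\|_\beta^2+\beta^{-1}\int_\Gamma\varphi^2\sum_v\chi_v'^2\le2\|\varphi\|_\beta^2 .
\]
Hence $\|\varphi\|_\beta^4=\{\sum_vg_v(\chi_v\varphi)\}^2\le2\|\varphi\|_\beta^2\sum_vI_v$, which proves the first bound.

For the second bound, we first show that $\Omega$ has a Lipschitz gradient on every rectangle $e\times e'$ and that, almost everywhere,
\begin{equation}\label{eq:Omega}
|\partial_s^i\partial_t^j\Omega|\le C\beta^{i+j-1}e^{-c_0\beta d},\qquad i,j\in\{0,1\}.
\end{equation}
If $e$ and $e'$ are not neighbours, then $X=0$ and $d$ is bounded away from zero. In that case the claim follows from the smoothness of $d_\kappa$ and the exponential decay of $r,r',r''$, or from the compact support of $r$ if $d_*=d$. For neighbours, write
\[
\Omega=\beta R\int_0^1r'\{\beta(d+uR)\}\,\dd u+(1-X)\,r(\beta d).
\]
The function $1-X=\frac12\sum_v\{\chi_v(s)-\chi_v(t)\}^2$ obeys the same bounds \eqref{eq:R} as $R$. On each side of the diagonal $d$ is affine, and $d+uR\ge c_0d$. A derivative of order $l\le2$ of $r'\{\beta(d+uR)\}$ or of $r(\beta d)$ is therefore at most $C\beta^le^{-c_0\beta d}$ in modulus. By Leibniz's rule, a derivative of $\Omega$ of order $n\le2$ is at most $C\beta^{n-1}\sum_{l\le n}(\beta d)^{2-l}e^{-c_0\beta d}$. After reducing $c_0$, this is \eqref{eq:Omega}. On $e\times e$, the function $\Omega$ is $C^2$ on both closed triangles and vanishes on the diagonal together with its gradient, so the gradient is Lipschitz.

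The kernel $\Omega$ is continuous on $\Gamma\times\Gamma$, so we may apply $g(F)=\langle F,\varphi\rangle_\beta$ in each variable:
\[
\iint\Omega\,\dd g\,\dd g=\sum_{i,j\in\{0,1\}}\beta^{2-2i-2j}\iint\partial_s^i\partial_t^j\Omega(s,t)\,\varphi^{(i)}(s)\varphi^{(j)}(t)\,\dd s\,\dd t .
\]
Put $\varphi_i=\beta^{1/2-i}|\varphi^{(i)}|$, so that $\int_\Gamma(\varphi_0^2+\varphi_1^2)=\|\varphi\|_\beta^2$. By \eqref{eq:Omega}, the sum is at most $C\sum_{i,j}\iint e^{-c_0\beta d(s,t)}\varphi_i(s)\varphi_j(t)\,\dd s\,\dd t$ in modulus. Since $\sup_s\int_\Gamma e^{-c_0\beta d(s,t)}\dd t\le C/\beta$, the inequality $2\varphi_i(s)\varphi_j(t)\le\varphi_i(s)^2+\varphi_j(t)^2$ gives the second bound in \eqref{eq:two}.

\medskip\noindent
\emph{The `only if' direction of (i).} It suffices to approximate $r\in\Psi_k$ locally uniformly by compactly supported functions that satisfy the hypotheses of (iii). Indeed, if the $n$th approximation is valid for $\beta\ge\beta_n$, where $\beta_n\uparrow\infty$, we use it as $r_\beta$ for $\beta_n\le\beta<\beta_{n+1}$, and we put $r_\beta=0$ for $\beta<\beta_1$.

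We first approximate $r$ uniformly by members of $\Psi_k$ that are smooth on $[0,\infty)$. Take $(p,q)$ and $\tau$ from \eqref{eq:param} with $m=k$. By monotone convergence we may assume that $\tau$ has compact support in $(0,\infty)$, so that $S=\int P_\lambda\,\tau(\dd\lambda)\le CP_1$. Let $(p_n,q_n)$ equal $(p,q)$ on $[-n,n]$ and zero elsewhere. This pair is admissible, and $\tilde q_n\to\tilde q$ almost everywhere. By \eqref{eq:E}, the functions $e^{\tilde q_n}$ are uniformly integrable with respect to $P_1\dd\omega$. Hence $f_n=e^{p_n+\tilde q_n}S$ converges to $f$ in $L^1$, and the corresponding functions $r_n\in\Psi_k$ converge to $r$ uniformly. If $E_n$ is the function $E$ associated with $q_n$, then $f_n=E_nS$ for $|\omega|>n$. By \eqref{eq:ES},
\[
r_n(h)=r_\infty+\int e^{-\lambda h}E_n(\lambda)\,\tau(\dd\lambda)+\int_{-n}^ne^{-\ii\omega h}(f_n-E_nS)\,\dd\omega,\qquad h\ge0,
\]
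which is smooth on $[0,\infty)$.

Next, let $\vartheta$ be a smooth function equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. For $h_0>0$ put $\psi(h)=e^{-h}\{1-\vartheta(h-h_0)\}$, which is smooth and compactly supported with $\psi(0)=1$. Two integrations by parts show that $e^{-|h|}\vartheta(|h|-h_0)=\int e^{-\ii\omega h}b_0(\omega)\,\dd\omega$, where $b_0$ is real and even and $|b_0|\le Ce^{-h_0}P_1$. For large $h_0$, the function $\psi(h)-e^{-h}/2$ thus satisfies \eqref{eq:decomp} with $m=k$, $c(h)=e^{-h}/2$, $f=P_1/2-b_0$ and $b=-b_0$. So both $\psi(h)-e^{-h}/2$ and $\psi$ belong to $\Psi_k$. By the closure properties in Appendix~\ref{sec:prelim}, the functions
\[
r_n(h)\,\psi(h/n)+\psi(h)/n
\]
satisfy the hypotheses of (iii) with $\eta=1/(2n)$. They have compact support and converge to $r$ locally uniformly.\hfill$\square$

\begin{thebibliography}{99}

\bibitem[Alegr\'ia(2026)]{alegria2026}
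Alegr\'ia, A. (2026). Repairing covariance functions on metric trees through a Hausdorff-type distance. arXiv:2610.16193.

\bibitem[Anderes et~al.(2020)]{anderes2020}
Anderes, E., M{\o}ller, J. and Rasmussen, J.~G. (2020). Isotropic covariance functions on graphs and their edges. \emph{Ann. Statist.} 48, 2478--2503.

\bibitem[Arocena et~al.(1981)]{arocena1981}
Arocena, R., Cotlar, M. and Sadosky, C. (1981). Weighted inequalities in $L^2$ and lifting properties. \emph{Adv. Math. Suppl. Stud.} 7A, 95--128.

\bibitem[Bolin and Simas(2026)]{BS2026}
Bolin, D. and Simas, A.~B. (2026). Whittle--Mat\'ern metrics and isotropic Gaussian processes on compact metric graphs. arXiv:2610.35732.

\bibitem[Bolin et~al.(2024)]{BSW2024}
Bolin, D., Simas, A.~B. and Wallin, J. (2024). Gaussian Whittle--Mat\'ern fields on metric graphs. \emph{Bernoulli} 30, 1611--1639.

\bibitem[Cambanis et~al.(1983)]{cambanis1983}
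Cambanis, S., Keener, R. and Simons, G. (1983). On $\alpha$-symmetric multivariate distributions. \emph{J. Multivariate Anal.} 13, 213--233.

\bibitem[Cotlar and Sadosky(1979)]{cotlar_sadosky1979}
Cotlar, M. and Sadosky, C. (1979). On the Helson--Szeg\H{o} theorem and a related class of modified Toeplitz kernels. \emph{Proc. Sympos. Pure Math.} 35, Part 1, 383--407.

\bibitem[Cycon et~al.(1987)]{cycon1987}
Cycon, H.~L., Froese, R.~G., Kirsch, W. and Simon, B. (1987). \emph{Schr\"odinger Operators}. Springer.

\bibitem[Filosi et~al.(2026)]{filosi2026}
Filosi, T., Porcu, E. and Agostinelli, C. (2026). Smooth isotropic covariance functions on metric graphs via polyharmonic resistance distances. arXiv:2609.33519.

\bibitem[Garnett(2007)]{garnett2007}
Garnett, J.~B. (2007). \emph{Bounded Analytic Functions}, revised first edition. Springer.

\bibitem[Gneiting(1998)]{gneiting1998}
Gneiting, T. (1998). On $\alpha$-symmetric multivariate characteristic functions. \emph{J. Multivariate Anal.} 64, 131--147.

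\bibitem[Helson and Szeg\H{o}(1960)]{helson_szego1960}
Helson, H. and Szeg\H{o}, G. (1960). A problem in prediction theory. \emph{Ann. Mat. Pura Appl.} 51, 107--138.

\bibitem[Saade et~al.(2017)]{saade2017}
Saade, A., Krzakala, F. and Zdeborov\'a, L. (2017). Spectral bounds for the Ising ferromagnet on an arbitrary given graph. \emph{J. Stat. Mech.}; arXiv:1609.08269.

\bibitem[Schoenberg(1938)]{schoenberg1938}
Schoenberg, I.~J. (1938). Metric spaces and completely monotone functions. \emph{Ann. Math.} 39, 811--841.

\bibitem[Tang and Zimmerman(2020)]{tang2020}
Tang, J. and Zimmerman, D. (2020). Space-time covariance models on networks with an application on streams. arXiv:2009.14745.

\bibitem[Vergara(2019)]{vergara2019}
Vergara, I. (2019). Positive definite radial kernels on homogeneous trees and products. arXiv:1907.11476.

\bibitem[Watanabe and Fukumizu(2009)]{watanabe2009}
Watanabe, Y. and Fukumizu, K. (2009). Graph zeta function in the Bethe free energy and loopy belief propagation. \emph{Adv. Neural Inf. Process. Syst.} 22.

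\end{thebibliography}

\end{document}
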